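# A short proof of convergence for the positive Hermitian curvature flow on complex nilpotent Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanfield proved that the positive Hermitian curvature flow of a left-invariant metric on a simply connected complex nilpotent Lie group exists for all positive times and, after rescaling, converges to a soliton along some sequence of times. We give a short proof by linear algebra. The inverse metric is a polynomial in time, and the images of its coefficients are exactly the terms of the lower central series. A dilation then exhibits the limit. The argument also gives convergence without passing to a subsequence, a rate, and a formula for the limit. As a by-product we classify the left-invariant solitons on these groups.

## 1. Introduction

Let $g$ be a Hermitian metric whose Chern connection has curvature $\Omega$ and torsion $T$. The *positive Hermitian curvature flow* is

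$$
\partial_t g_t=-\Theta(g_t),\qquad 
\Theta(g)_{i\bar j}=g^{k\bar l}\Omega_{k\bar l i\bar j}+\tfrac12\, g^{m\bar n}g^{p\bar q}\,T_{pm\bar j}T_{\bar q\bar n i}. \tag{1}
$$

It was introduced by Ustinovskiy [U1] and belongs to the family of flows of Streets and Tian [ST]. For left-invariant metrics on a complex Lie group, (1) is an ODE. As in [S1], "the solution" means the unique left-invariant one.

A metric $g$ is a *soliton* if its solution has the form $g_t=c(t)\varphi_t^*g$, with $c(t)>0$ and biholomorphisms $\varphi_t$. It is *expanding* if $c$ is increasing. It is *algebraic* if $\Theta(g)=\lambda g+g(D\cdot,\cdot)$ for a real number $\lambda$ and a self-adjoint derivation $D$ of the Lie algebra.

### Known results

The best previous result is the main theorem of [S1].

**Theorem** (Stanfield [S1, Theorem 1.1]). *Let $g$ be a left-invariant Hermitian metric on a simply connected complex nilpotent Lie group $G$. The solution $g_t$ with $g_0=g$ exists for all $t\ge0$. For some sequence $t_k\to\infty$, the Hermitian manifolds $(G,(1+t_k)^{-1}g_{t_k})$ converge in the Cheeger–Gromov sense to a soliton.*

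Cheeger–Gromov convergence means smooth convergence on compact sets after pulling back by identity-preserving holomorphic open embeddings whose domains exhaust the limit group.

Long-time existence is due to Ustinovskiy. He wrote the flow as a quadratic ODE for the inverse metric and showed that its solutions grow at most polynomially in the nilpotent case [U2, §§5–6]. Pujia [Pu, Theorem A] proved the theorem for two-step groups, using a moment map and Łojasiewicz's theorem.

For higher step, Stanfield's is the only proof we know. It passes to a gauged version of Lauret's bracket flow and makes three inductions on the step:

1. Nilpotent solitons are shown to be algebraic, using a moment map identity.
2. The evolving bracket is shown to decay like $t^{-1/2}$.
3. A Lyapunov function is used to find a fixed point in an iterated $\omega$-limit set.

It concludes with a convergence theorem of Lauret for homogeneous manifolds.

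### The result

Write $\mathfrak g^1=\mathfrak g$ and $\mathfrak g^{k+1}=[\mathfrak g,\mathfrak g^k]$ for the lower central series. The Jacobi identity gives $[\mathfrak g^i,\mathfrak g^j]\subset\mathfrak g^{i+j}$, so

$$\operatorname{gr}\mathfrak g=\bigoplus_{k\ge1} \mathfrak g^k/\mathfrak g^{k+1}$$

is a graded Lie algebra. Let $D$ be its derivation that multiplies the $k$-th summand by $k$.

**Theorem 1.** *Let $g$ be a left-invariant Hermitian metric on a simply connected complex nilpotent Lie group $G$ with Lie algebra $\mathfrak g$. Let $G_\infty$ be the simply connected complex nilpotent Lie group with Lie algebra $\operatorname{gr}\mathfrak g$.*

*(a) The solution $g_t$ of (1) with $g_0=g$ exists for all $t\geq0$.*

*(b) There are a left-invariant Hermitian metric $g_\infty$ on $G_\infty$ and identity-preserving biholomorphisms $\Phi_t\colon G_\infty\to G$, for $t>0$, such that*

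$$\Phi_t^*\big((1+t)^{-1}g_t\big)=g_\infty+O(t^{-1/2})\qquad(t\to\infty)$$

*in every $C^m$ norm on every compact set.*

*(c) The metric $g_\infty$ is an expanding algebraic soliton, with*

$$\Theta(g_\infty)=-g_\infty+g_\infty(D\cdot,\cdot).$$

*In particular, $\Theta(g_\infty)\ne0$ unless $G$ is abelian.*

Theorem 1 contains Stanfield's theorem. It adds, in every step, convergence of the whole family, the rate, and the identification of the limit.

The main contribution is the proof, which occupies Sections 2 and 3. Because it solves the flow explicitly, it needs no differential inequality, monotone quantity, compactness argument or prior result about solitons. The only Lie theory it quotes is the following textbook fact [CG, Theorem 1.2.1].

> For a simply connected nilpotent Lie group, the exponential map is a diffeomorphism. In exponential coordinates the product is given by the Baker–Campbell–Hausdorff series, which terminates.

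For a complex group the exponential map is holomorphic, and is therefore a biholomorphism.

Two ideas are borrowed. The ODE (3) below is Ustinovskiy's [U2, Theorem 5.1], and he also noted identity (4) for positive definite forms [U2, §4]. We rederive both. Degenerating $\mathfrak g$ to $\operatorname{gr}\mathfrak g$ by dilations is classical, and is familiar from Pansu's work on the large-scale geometry of nilpotent groups [Pa]. The new observation is (6), which shows that these two ideas fit together exactly.

## 2. The equation for the inverse metric

Let $G$ be any complex Lie group, and regard $\mathfrak g$ as the complex Lie algebra of left-invariant holomorphic vector fields. A left-invariant Hermitian metric is a Hermitian inner product $h$ on $\mathfrak g$, which we take to be linear in the first variable.

An $h$-unitary basis $(e_a)$ is a holomorphic unitary frame, so it is parallel for the Chern connection. Hence $\Omega=0$ and $T(e_a,e_b)=-[e_a,e_b]$, which gives

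$$\Theta(h)(x,y)=\tfrac12\sum_{a,b}h(x,[e_a,e_b])\,h([e_a,e_b],y).$$

Fix an inner product $\langle\cdot,\cdot\rangle$ on $\mathfrak g$, and use it for all adjoints and orthogonal complements. View the bracket as a linear map $\mu\colon\mathfrak g\otimes\mathfrak g\to\mathfrak g$. For endomorphisms $A,B$ of $\mathfrak g$, put

$$A\mathbin{\#}B=\tfrac12\,\mu\,(A\otimes B)\,\mu^* .$$

Every inner product has the form $g^H=\langle H^{-1}\cdot,\cdot\rangle$ with $H$ positive definite. A $g^H$-unitary basis satisfies $\sum_a e_ae_a^*=H$, where $v^*=\langle\cdot,v\rangle$. Therefore $\frac12\sum_{a,b}[e_a,e_b][e_a,e_b]^*=H\mathbin{\#}H$, and

$$\Theta(g^H)=\big\langle H^{-1}(H\mathbin{\#}H)H^{-1}\,\cdot\,,\cdot\big\rangle . \tag{2}$$

Since $\frac{d}{dt}H^{-1}=-H^{-1}\dot HH^{-1}$, the metrics $g^{H(t)}$ solve (1) if and only if

$$\dot H=H\mathbin{\#}H. \tag{3}$$

## 3. Proof of Theorem 1

Take $\langle\cdot,\cdot\rangle$ to be the initial metric $g$. Let $s$ be the step of $\mathfrak g$, so that $\mathfrak g^{s+1}=0$.

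### Step 1. The solution is a polynomial

Let $A,B$ be positive semidefinite. Then $\ker(A+B)=\ker A\cap\ker B$, so $\operatorname{im}(A+B)=\operatorname{im}A+\operatorname{im}B$. Also $A\mathbin{\#}B=\frac12LL^*$ with $L=\mu(A^{1/2}\otimes B^{1/2})$, so

$$A\mathbin{\#}B\ge0,\qquad \operatorname{im}(A\mathbin{\#}B)=\operatorname{im}L=[\operatorname{im}A,\operatorname{im}B]. \tag{4}$$

Define $H_1,H_2,\dots$ by

$$H_1=I,\qquad (k-1)H_k=\sum_{\substack{i+j=k\\ i,j\ge1}}H_i\mathbin{\#}H_j\quad(k\ge2). \tag{5}$$

Since $\sum_{i+j=k}[\mathfrak g^i,\mathfrak g^j]=\mathfrak g^k$ for $k\ge2$, induction on $k$ gives

$$H_k\ge0,\qquad \operatorname{im}H_k=\mathfrak g^k . \tag{6}$$

In particular $H_k=0$ for $k>s$. Comparing coefficients and using (5), we see that the polynomial

$$H(t)=\sum_{k=1}^s t^{k-1}H_k$$

solves (3) with $H(0)=I$. For $t\ge0$ we have $H(t)\ge I$. So $g_t=g^{H(t)}$ is defined for all $t\ge0$, which proves (a).

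### Step 2. Dilation

Let $V_k$ be the orthogonal complement of $\mathfrak g^{k+1}$ in $\mathfrak g^k$, so that $\mathfrak g^k=V_k\oplus\dots\oplus V_s$. Let $p_k$ be the orthogonal projection onto $V_k$. For $\varepsilon>0$, set $\delta_\varepsilon=\sum_k\varepsilon^kp_k$ and define

$$
\begin{aligned}
\mu_\varepsilon&:=\delta_\varepsilon\,\mu\,(\delta_\varepsilon^{-1}\otimes\delta_\varepsilon^{-1})=\sum_{k\ge i+j}\varepsilon^{k-i-j}\,p_k\,\mu\,(p_i\otimes p_j),\\
K_k(\varepsilon)&:=\varepsilon^{-2k}\,\delta_\varepsilon H_k\delta_\varepsilon=\sum_{i,j\ge k}\varepsilon^{i+j-2k}\,p_iH_kp_j .
\end{aligned}
$$

The terms omitted from the first sum vanish because $[\mathfrak g^i,\mathfrak g^j]\subset\mathfrak g^{i+j}$. Those omitted from the second vanish because $H_k$ is self-adjoint with image $\mathfrak g^k$. Thus **both expressions are polynomials in $\varepsilon$**, and we may set $\varepsilon=0$.

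For $x\in V_i$ and $y\in V_j$ we get $\mu_0(x\otimes y)=p_{i+j}[x,y]$. So the isomorphisms $V_k\cong\mathfrak g^k/\mathfrak g^{k+1}$ identify $(\mathfrak g,\mu_0)$ with $\operatorname{gr}\mathfrak g$, and $D$ with $\sum_k kp_k$.

Put $K(\varepsilon)=\sum_kK_k(\varepsilon)$, and abbreviate

$$K_k=K_k(0)=p_kH_kp_k,\qquad K=K(0)=\sum_kK_k .$$

By (6), $H_k$ is positive definite on $\mathfrak g^k$, which contains $V_k$. Hence the block diagonal operator $K$ is positive definite. Define $g_\infty$ to be the left-invariant metric on $G_\infty$ given by $g^K$.

For $\varepsilon=t^{-1/2}$ we have $K(\varepsilon)=t\,\delta_\varepsilon H(t)\delta_\varepsilon$. So $K(\varepsilon)$ is also positive definite, and as inner products on $\mathfrak g$,

$$(\delta_\varepsilon^{-1})^*\big(t^{-1}g_t\big)=g^{K(\varepsilon)}. \tag{7}$$

### Step 3. Convergence

For $\varepsilon\ge0$, let $G_\varepsilon$ be the complex vector space $\mathfrak g$ with the Baker–Campbell–Hausdorff product $x\cdot_\varepsilon y$ of $\mu_\varepsilon$. All these brackets are nilpotent of step at most $s$, so $x\cdot_\varepsilon y$ is a polynomial in $(\varepsilon,x,y)$. Exponential coordinates identify $G$ with $G_1$ and $G_\infty$ with $G_0$.

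Let $\gamma_\varepsilon$ be the left-invariant metric on $G_\varepsilon$ that equals $g^{K(\varepsilon)}$ at the origin. Then $\gamma_0=g_\infty$. At a point $x$,

$$\gamma_\varepsilon|_x(v,w)=\big\langle K(\varepsilon)^{-1}Mv,\,Mw\big\rangle,$$

where $M=M(\varepsilon,x)$ is the differential at $y=x$ of the map $y\mapsto(-x)\cdot_\varepsilon y$. Since $M$ and $K(\varepsilon)$ are polynomial and $K(\varepsilon)$ is invertible, $\gamma_\varepsilon|_x$ is a smooth function of $(\varepsilon,x)\in[0,\infty)\times\mathfrak g$.

For $\varepsilon=t^{-1/2}$, let $\Phi_t=\delta_\varepsilon^{-1}$. This is a complex linear automorphism of $\mathfrak g$, so it is an identity-preserving biholomorphism $G_\infty\to G$. By the definition of $\mu_\varepsilon$, the same map is a group isomorphism $G_\varepsilon\to G$. Hence $\Phi_t^*(t^{-1}g_t)$ is left-invariant on $G_\varepsilon$, and by (7) it equals $\gamma_\varepsilon$. Therefore

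$$\Phi_t^*\big((1+t)^{-1}g_t\big)=\frac{\gamma_\varepsilon}{1+\varepsilon^2}=g_\infty+O(\varepsilon)$$

in every $C^m$ norm on compact sets. This proves (b).

### Step 4. The limit is a soliton

Let $\#_\varepsilon$ be the operation $\#$ for the bracket $\mu_\varepsilon$. For $\varepsilon>0$ we have $\mu_\varepsilon(\delta_\varepsilon\otimes\delta_\varepsilon)=\delta_\varepsilon\mu$, and so

$$\delta_\varepsilon(A\mathbin{\#}B)\delta_\varepsilon=(\delta_\varepsilon A\delta_\varepsilon)\mathbin{\#_\varepsilon}(\delta_\varepsilon B\delta_\varepsilon).$$

Multiply the recursion (5) on the left and on the right by $\varepsilon^{-k}\delta_\varepsilon$, and let $\varepsilon\to0$. This gives

$$(k-1)K_k=\sum_{i+j=k}K_i\mathbin{\#_0}K_j\qquad(k\ge2). \tag{8}$$

Comparing powers of $1+t$, we see that $\sum_k(1+t)^{k-1}K_k$ solves (3) for the bracket $\mu_0$, with initial value $K$. So the flow starting at $g_\infty$ keeps the $V_k$ orthogonal and multiplies the metric on $V_k$ by $(1+t)^{1-k}$. In other words, the solution is

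$$(1+t)\,\big(\delta_{1/\sqrt{1+t}}\big)^*g_\infty .$$

Since $\mu_0$ is graded, the dilations are holomorphic automorphisms of $G_\infty$. Thus $g_\infty$ is an expanding soliton. Differentiating at $t=0$ gives

$$\Theta(g_\infty)=g_\infty\big((D-I)\,\cdot\,,\cdot\big).$$

The derivation $D$ is $g_\infty$-self-adjoint because the $V_k$ are $g_\infty$-orthogonal. Finally, $D=I$ only if $\mathfrak g$ is abelian. This proves (c). ∎

The last identity can also be written $\Theta(g_\infty)=-g_\infty+\mathcal L_Xg_\infty$. Here $X$ is the complete real holomorphic vector field given in exponential coordinates by $X(x)=\frac12Dx$.

## 4. Consequences

Nothing in this section is needed for Theorem 1.

**Corollary 2.** *The metric $g_\infty$ on $\operatorname{gr}\mathfrak g$ depends only on the quotient inner product $q$ that $g$ induces on $\mathfrak g/[\mathfrak g,\mathfrak g]$. Its restriction to this first summand is $q$.*

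*Proof.* Identify the endomorphism $vw^*$ with the tensor $v\otimes\bar w$. Then $K$ becomes the dual metric of $g_\infty$, and $K_1=p_1$ becomes the dual metric of $q$. The operation $\#_0$ becomes

$$(v\otimes\bar w)\mathbin{\#_0}(v'\otimes\overline{w'})=\tfrac12[v,v']\otimes\overline{[w,w']},$$

with brackets taken in $\operatorname{gr}\mathfrak g$. This formula involves no inner product. So (8) determines all the tensors $K_k$ from $q$. ∎

Call two Hermitian manifolds *homothetic* if they are biholomorphically isometric after a constant rescaling. The next result recovers Stanfield's theorem that nilpotent solitons are algebraic [S1, Theorem 3.5], and classifies them.

**Corollary 3.** *Let $G$ be a non-abelian simply connected complex nilpotent Lie group.*

*(i) If $g$ is a left-invariant soliton on $G$, then for some $a>0$ there is an isometric isomorphism of complex Lie groups $(G_\infty,g_\infty)\to(G,ag)$. In particular, $g$ is an expanding algebraic soliton.*

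*(ii) $G$ admits a left-invariant soliton if and only if $\mathfrak g\cong\operatorname{gr}\mathfrak g$.*

*(iii) In that case, $g\mapsto q$ induces a bijection from homothety classes of left-invariant solitons to $\operatorname{Aut}(\mathfrak g)$-orbits of Hermitian inner products on $\mathfrak g/[\mathfrak g,\mathfrak g]$.*

*Proof.* Consider a biholomorphic isometry between two complex Lie groups with left-invariant Hermitian metrics. After composing with a left translation, it preserves the identity. It also preserves the Chern torsion, which is minus the bracket. So its differential at the identity is an isometric isomorphism of Lie algebras.

(i) Suppose $g_t=c(t)\varphi_t^*g$. Put $\varepsilon=t^{-1/2}$ and $a_\varepsilon=c(t)/t$. By the preceding observation and (7), there are isometric Lie algebra isomorphisms

$$F_\varepsilon\colon(\mathfrak g,\mu_\varepsilon,g^{K(\varepsilon)})\to(\mathfrak g,\mu,a_\varepsilon g).$$

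Comparing the norms of the brackets gives

$$a_\varepsilon^{-1}\,|\mu|_g^2=|\mu_\varepsilon|^2_{g^{K(\varepsilon)}}\longrightarrow|\mu_0|^2_{g^K}\qquad(\varepsilon\to0).$$

The limit is positive because $\Theta(g_\infty)\neq0$. So $a_\varepsilon$ tends to some $a\in(0,\infty)$, and the maps $F_\varepsilon$ stay bounded. Any subsequential limit is an isometric isomorphism $(\mathfrak g,\mu_0,g^K)\to(\mathfrak g,\mu,ag)$, and it integrates to the simply connected groups.

(ii) This follows from (i) and Theorem 1(c).

(iii) Homothetic solitons differ by an automorphism and a scaling, by the first paragraph. Dilations are automorphisms that rescale $q$ by any positive factor, so the map is well defined.

If two solitons give the same orbit, then after applying an automorphism they give the same $q$. By Corollary 2 they have the same limit, and by (i) both are homothetic to it. So the map is injective.

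Finally, every $q$ is induced by some metric $g$, and hence by the soliton $g_\infty$ on $\operatorname{gr}\mathfrak g$. Since $\mathfrak g\cong\operatorname{gr}\mathfrak g$, the map is surjective. ∎

**Example.** For $0<\theta\le\pi/4$, take a unitary basis $e_1,\dots,e_5$ with nonzero brackets

$$[e_1,e_2]=\cos\theta\;e_5,\qquad[e_3,e_4]=\sin\theta\;e_5 .$$

These data define metrics on the five-dimensional complex Heisenberg group. Here $\mu_0=\mu$, $H_2=p_2$ and $K=I$, so each metric is a soliton, as was already observed in [S2, §2.4]. The bracket is a skew form on $V_1$ with singular values $\cos\theta$ and $\sin\theta$. Their ratio is unchanged by isometric isomorphisms and by scaling, so these solitons are pairwise non-homothetic.

The uniqueness assertion in the arXiv version of [Pu, Theorem B] therefore needs an extra hypothesis, such as fixing $q$. Its proof compares only brackets in a single orbit of the general linear group of the centre.
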